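\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[text={6in,8.75in},centering]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\E}{\mathcal E}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Mh}{\widehat M}
\newcommand{\Uh}{\widehat U}
\newcommand{\Fh}{\widehat F}
\newcommand{\Gh}{\widehat\Gamma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}
\title{A Convex Algorithm for Envelope Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We propose a convex program for envelope estimation that needs no starting value. When the sampling error is below a constant multiple of the strength of the envelope, the program selects the correct dimension and returns the global minimizer of the usual non-convex objective function, with a dimension-free error bound. Neither separated eigenvalues nor bounded condition numbers are assumed. The signal condition is sharp up to a constant factor, and for general inputs the minimization is NP-hard.
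\end{abstract}

\section{Introduction}\label{sec:intro}

An envelope is a subspace that holds the part of a multivariate observation that is relevant to a parameter of interest. Discarding the remaining variation can make estimation much more efficient.

The standard estimator of an envelope minimizes a non-convex function over a Grassmannian. Likelihood theory and information criteria refer to the global minimizer, whereas the available algorithms search for a local one.

In this article we show that a single convex program finds the global minimizer, and the envelope dimension with it, down to the noise level at which the envelope ceases to be estimable. In normal multivariate regression with $r$ responses and $p$ predictors it suffices that $n\delta^2\ge C(r+p)$, where $C$ is an absolute constant and $\delta\le1$ is a lower bound on a measure of strength that is positive for every envelope.

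The rest of this section recalls the setting and earlier work. We write $P_{(\cdot)}$ for an orthogonal projection and $Q_{(\cdot)}=I-P_{(\cdot)}$. The symbols $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_*$ denote the determinant, the Euclidean or operator norm, and the nuclear norm, and $\|x\|_B^2=x^TBx$. Symmetric matrices are compared in the positive semi-definite order. If $G$ is semi-orthogonal, then $(G,G_0)$ is orthogonal.

\subsection{Review of envelopes}\label{sec:review}

Let $M>0$ and $U\ge0$ be $r\times r$ matrices. The envelope $\E=\E_M(U)$ is the smallest subspace that reduces $M$ and contains $\spn(U)$. We assume throughout that its dimension $u$ satisfies $0<u<r$. For a semi-orthogonal basis $\Gamma$ of $\E$ we have $M=\Gamma\Omega\Gamma^T+\Gamma_0\Omega_0\Gamma_0^T$ and $U=\Gamma V\Gamma^T$.

Cook, Li and Chiaromonte (2010) developed envelopes for the model
\begin{equation}\label{mlm}
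Y_i=\alpha+\beta X_i+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
with independent errors $\varepsilon_i\sim N_r(0,\Sigma)$ and fixed predictors $X_i\in\R^p$ whose sample covariance matrix $S_X$ is nonsingular. There $M=\Sigma$ and $U=\beta S_X\beta^T$. These are estimated by $\Mh=S_{Y|X}$ and $\Uh=S_Y-S_{Y|X}$, the residual and fitted sample covariance matrices with divisor $n$.

Given any estimators $\Mh>0$ and $\Uh\ge0$, an envelope of dimension $d$ is fitted by minimizing
\begin{equation}\label{LG}
L_d(G)=\log|G^T\Mh G|+\log|G^T(\Mh+\Uh)^{-1}G|
\end{equation}
over semi-orthogonal $G\in\R^{r\times d}$, with $L_0=0$. Under (\ref{mlm}) this is maximum likelihood. For fixed $r$ and $\sqrt n$-consistent $\Mh$ and $\Uh$, the projection onto a global minimizer of $L_u$ is $\sqrt n$-consistent for $P_\E$ (Cook and Zhang, 2016, Proposition 3). The dimension is commonly chosen by minimizing
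\begin{equation}\label{IC}
L_d(G)+\kappa d
\end{equation}
over $d$ and $G$. Under (\ref{mlm}), BIC corresponds to $\kappa=p\log(n)/n$. Zhang and Mai (2018) proved that such criteria are consistent when the minimization is global.

\subsection{Computational issues}\label{sec:issues}

Cook, Forzani and Su (2015) minimize $L_u$ locally, starting from $u$ eigenvectors of either $\Mh$ or $\Mh+\Uh$. Their main statistical result, Proposition 2.4, asserts that this starting value is $\sqrt n$-consistent when $u$ is known. That result requires some separation of eigenvalues. For example, let $M=\mathrm{diag}(1,1,2)$ and $\Uh=U=e_1e_1^T$, so that $\E=\spn(e_1)$, and let
\[
\Mh=M+n^{-1/2}\{e_1(e_2+e_3)^T+(e_2+e_3)e_1^T\}.
\]
The eigenvectors of $\Mh$ tend to $(e_1\pm e_2)/\sqrt2$ and $e_3$, and those of $\Mh+\Uh$ tend to $(e_1\pm e_3)/\sqrt2$ and $e_2$. In the limit every candidate is at least 45 degrees from $\E$.

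The 1D algorithm of Cook and Zhang (2016), accelerated by Cook and Zhang (2018), is $\sqrt n$-consistent for fixed $r$ and allows tied eigenvalues, but it does not minimize $L_u$. The closest finite-sample result is Theorem 1 of Zhang, Deng and Mai (2022), for an estimator that also selects eigenvectors of $\Mh$. Their bound is inversely proportional to the smallest gap between the leading eigenvalues of $M$, and it concerns that estimator and not the minimizer of $L_u$. We know of no earlier polynomial-time method with a guarantee of reaching $\arg\min L_u$.

For \emph{quadratic} objective functions on Stiefel and Grassmann manifolds, Gilman, Burer and Balzano (2022), Ayral et al.\ (2026) and Tang et al.\ (2026) give conditions under which a convex relaxation is exact. We follow their general strategy of exhibiting a dual certificate. The log-determinants in (\ref{LG}) call for a different relaxation, and a sharp threshold calls for estimates that do not depend on the dimension or on conditioning.

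The relaxation is described in Section~\ref{sec:relax} and shown to be exact in Section~\ref{sec:exact}. Lower bounds are given in Section~\ref{sec:lower}. All proofs are in the appendix.

\section{A convex relaxation}\label{sec:relax}

Put $A=\Mh^{-1}$ and $W=\Mh+\Uh$, so that $W\ge A^{-1}$. The objective function can be written in terms of $G$ or of its complement:
\begin{align}
L_d(G)&=\log|G^TA^{-1}G|+\log|G^TW^{-1}G|\notag\\
&=\log|G_0^TAG_0|+\log|G_0^TWG_0|-\log|AW|.\label{twoforms}
\end{align}
We relax both forms at once. For $\Pi_0\ge0$ and $\Pi_1\ge0$ with a nonsingular sum, define the convex function
\begin{align}
\Phi_\kappa(\Pi_0,\Pi_1)={}&\|W^{1/2}\Pi_0A^{1/2}\|_*+e^{\kappa}\|A^{-1/2}\Pi_1W^{-1/2}\|_*\notag\\
&-\log|\Pi_0+\Pi_1|-r-\tfrac12\log|AW|.\label{Phi}
\end{align}
The algorithm is to minimize $\Phi_\kappa$ and to estimate the envelope by $\spn(\Pi_1)$.

The link with (\ref{IC}) is the matrix geometric mean $B_1\#B_2$, the positive definite solution $S$ of $SB_1^{-1}S=B_2$. It is symmetric and monotone in its arguments, and it satisfies $(B_1\#B_2)^{-1}=B_1^{-1}\#B_2^{-1}$ and $|B_1\#B_2|^2=|B_1||B_2|$. It is also the largest symmetric $S$ such that
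\begin{equation}\label{ando}
2x^TSx'\le\|x\|_{B_1}^2+\|x'\|_{B_2}^2\quad\text{for all }x,x'
\end{equation}
(Ando, 1979). Given $G$, let
\begin{gather*}
S_0=(G_0^TWG_0)\#(G_0^TAG_0),\qquad S_1=(G^TA^{-1}G)\#(G^TW^{-1}G),\\
\Pi_0(G)=G_0S_0^{-1}G_0^T,\qquad \Pi_1(G)=e^{-\kappa}GS_1^{-1}G^T.
\end{gather*}

\begin{proposition}\label{prop:relax}
For every $d$ and every semi-orthogonal $G\in\R^{r\times d}$,
\[
\Phi_\kappa(\Pi_0(G),\Pi_1(G))=L_d(G)+\kappa d.
\]
\end{proposition}

Thus $\min\Phi_\kappa$ is always a lower bound for (\ref{IC}), and any $G$ that attains it is globally optimal. The next result gives a sufficient condition, which can also be applied to the output of a local algorithm.

\begin{proposition}\label{prop:cert}
Let $H=e^\kappa GS_1G^T+G_0S_0G_0^T$. Suppose that for some $\zeta>0$ and all $t\in\R$,
\begin{align}
2(H+\zeta P_G)&\le e^{-t}W+e^tA,\label{cert1}\\
2e^{-\kappa}(H+\zeta Q_G)&\le e^{-t}A^{-1}+e^tW^{-1}.\label{cert2}
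\end{align}
Then, with $\Pi=\Pi_0+\Pi_1$,
\begin{equation}\label{growth}
\Phi_\kappa(\Pi_0,\Pi_1)-L_d(G)-\kappa d\ \ge\ \{\tr(H\Pi)-\log|H\Pi|-r\}+\zeta\tr(P_G\Pi_0+Q_G\Pi_1).
\end{equation}
Consequently $(\Pi_0(G),\Pi_1(G))$ is the only minimizer of $\Phi_\kappa$, and $\spn(G)$ is the only subspace, of any dimension, that minimizes (\ref{IC}).
\end{proposition}

Each nuclear norm in (\ref{Phi}) can be represented by a linear matrix inequality of order $2r$, so minimizing $\Phi_\kappa$ is a determinant maximization problem. For $\kappa\le1$, interior-point methods solve it to accuracy $\tau$ in a number of arithmetic operations polynomial in $r$, $\log(1/\tau)$ and $\log(\|A\|+\|W\|)$ (Vandenberghe, Boyd and Wu, 1998). By (\ref{growth}), such a solution satisfies $\Pi_1\Pi^{-1}=P_G+O(\sqrt\tau)$, with a constant polynomial in $\|A\|$, $\|W\|$ and $1/\zeta$.

\section{Exactness and consistency}\label{sec:exact}

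\subsection{A condition for exactness}\label{sec:cond}

Define
\[
R(t)=e^{-t}W+e^tA-2I=e^{-t}\{(\Mh-e^tI)\Mh^{-1}(\Mh-e^tI)+\Uh\}\ \ge0 .
\]
A null vector of $R(t)$ is an eigenvector of $\Mh$ that is orthogonal to $\Uh$, that is, an immaterial direction. Let $\Sp$ be any subspace of dimension $u$, with semi-orthogonal basis $\Gamma$, and put $K_0=(\Gamma_0^TA\Gamma_0)^{-1}$. We attach three nonnegative numbers to $\Sp$:
\begin{align*}
\epsilon(\Sp)^2&=\lambda_{\max}(K_0^{-1}\Gamma_0^TW\Gamma_0)-1,\\
\delta(\Sp)^2&=\min_{t\in\R}\lambda_{\min}\{\Gamma^TR(t)\Gamma\}=2\min_{v\in\Sp,\,\|v\|=1}(\|v\|_W\|v\|_A-1),\\
\gamma(\Sp)^2&=\min\bigl[\lambda_{\min}\{\Gamma^TR(t)\Gamma\}: e^t\text{ is an eigenvalue of }K_0\bigr].
\end{align*}
The \emph{misfit} $\epsilon(\Sp)$ is zero exactly when $\Sp$ reduces $\Mh$ and contains $\spn(\Uh)$. The \emph{strength} $\delta(\Sp)$ measures how far every direction in $\Sp$ is from being immaterial. It is a scale-free version of the distance to uncontrollability in systems theory (Eising, 1984). Clearly $\gamma(\Sp)\ge\delta(\Sp)$.

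The following is our main result.

\begin{proposition}\label{prop:main}
There are absolute constants $c_0,C_0>0$ with the following property. Suppose that $\Sp$ has dimension $u$, that $\epsilon>0$ and $0<\delta\le1$ satisfy $\epsilon(\Sp)\le\epsilon$ and $\delta(\Sp)\ge\delta$, and that
\[
C_0\,\epsilon^2\le\kappa\le c_0\,\delta^2 .
\]
Then:
\begin{enumerate}
\item[(a)] $L_u$ is minimized by a unique subspace $\spn(\Gh)$, which is also the unique minimizer of (\ref{IC}) over all dimensions.
\item[(b)] $\Gh$ satisfies (\ref{cert1}) and (\ref{cert2}) with $\zeta=\kappa/8$. Hence $\Phi_\kappa$ has a unique minimizer, and it has $\spn(\Pi_1)=\spn(\Gh)$.
\item[(c)] With $\gamma=\gamma(\Sp)$,
\[
\|P_{\Gh}-P_\Sp\|\le C_0\,\frac{\epsilon\sqrt{\log(2+\gamma)}}{\gamma}.
\]
\end{enumerate}
\end{proposition}

The bound in (c) is at most a constant times $\epsilon/\delta$. The estimator is the same for every $\kappa$ in the stated range. If $u$ is known, no tuning is needed: try $\kappa=1,1/2,1/4,\dots$ until $\spn(\Pi_1)$ has dimension $u$ and attains the lower bound of Proposition~\ref{prop:relax}. When $2C_0\epsilon^2\le c_0\delta^2$, this returns $\arg\min L_u$ after $O\{\log(2/\delta)\}$ trials.

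\subsection{Sampling error and consistency}\label{sec:sampling}

Let $\delta_0$ and $\gamma_0$ be the values of $\delta(\E)$ and $\gamma(\E)$ computed from $M$ and $U$. We always have $\delta_0>0$. Otherwise $\E$ would contain an eigenvector of $M$ orthogonal to $U$, and removing it would contradict the minimality of $\E$. The number $\gamma_0^2$ is the smallest eigenvalue of
\[
(\Omega+V)\otimes\Omega_0^{-1}+\Omega^{-1}\otimes\Omega_0-2I,
\]
the information matrix that appears in the asymptotic variance given by Cook et al.\ (2010). In particular $\gamma_0\ge\min|\omega-\omega_0|/\sqrt{\omega\omega_0}$, where $\omega$ and $\omega_0$ range over the eigenvalues of $\Omega$ and $\Omega_0$. So an eigenvalue gap helps when it is present, but it is not required.

In most applications $U=FF^T$ and $\Uh=\Fh\Fh^T$ with $F,\Fh\in\R^{r\times p}$. Under (\ref{mlm}), $F=\beta S_X^{1/2}$ and $\Fh$ is its least squares estimator. We measure the error on the standardized scale,
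\[
\Delta=\max\bigl\{\|M^{-1/2}(\Mh-M)M^{-1/2}\|,\ \|M^{-1/2}(\Fh-F)\|\bigr\}.
\]

\begin{proposition}\label{prop:sample}
There are absolute constants $c,C>0$ such that, if $\epsilon>0$, $\Delta\le\epsilon$ and $C\epsilon^2\le\kappa\le c\min(1,\delta_0^2)$, then conclusions (a) and (b) of Proposition~\ref{prop:main} hold and
\[
\|P_{\Gh}-P_\E\|\le C\epsilon\sqrt{\log(2+\gamma_0)}\big/\gamma_0 .
\]
Under model (\ref{mlm}), if $s>0$ and $n\ge C(r+p+s)$, then $\Delta^2\le C(r+p+s)/n$ with probability at least $1-3e^{-s}$.
\end{proposition}

Thus the maximum likelihood estimator can be computed in polynomial time, with high probability, once $n\min(1,\delta_0^2)$ exceeds a constant times $r+p$. All of $r$, $p$ and $u$ may grow with $n$, and $\Sigma$ may be arbitrarily ill-conditioned. The latter matters because envelopes are most useful when the immaterial variation is large.

For fixed $r$ no model is needed.

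\begin{proposition}\label{prop:rootn}
Let $M>0$ and $U\ge0$ be fixed, and let $\Mh$ and $\Uh$ be $\sqrt n$-consistent. Suppose that $\kappa\to0$ and $\sqrt n\,\kappa\to\infty$. Then, with probability tending to one, the minimizer of $\Phi_\kappa$ has $\mathrm{rank}(\Pi_1)=u$ and $\spn(\Pi_1)$ is the global minimizer of $L_u$. The projection onto $\spn(\Pi_1)$ is $\sqrt n$-consistent for $P_\E$. If $\Uh=\Fh\Fh^T$ with $\Fh$ $\sqrt n$-consistent for $F$, it is enough that $\kappa\to0$ and $n\kappa\to\infty$.
\end{proposition}

The last case includes BIC. Compared with Proposition 2.4 of Cook et al.\ (2015), the eigenvalues are unrestricted, $u$ is unknown, and the output is the global minimizer itself.

\section{Lower bounds}\label{sec:lower}

We first show that the requirement $\Delta\le c\delta_0$ is necessary at every parameter value with $\delta_0$ small, and not only in a worst case.

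\begin{proposition}\label{prop:threshold}
Suppose that $(M,F)$ has $\delta_0<1/4$. Then there is a pair $(\Mh,\Fh)$ with $\Delta\le3\delta_0$ whose own envelope $\E'$ has dimension $u$ and satisfies $\|P_{\E'}-P_\E\|=1$.
\end{proposition}

Any estimator that is correct on noise-free input therefore fails completely at noise level $3\delta_0$, even if it is told $u$. The statistical rate is also optimal.

\begin{proposition}\label{prop:minimax}
Let $u\le\min(p,r/2)$ and $0<\delta\le1$. For every estimator $\widehat P$ there is a model (\ref{mlm}) with envelope dimension $u$ and $\delta_0\ge\delta$ under which
\[
\mathrm E\|\widehat P-P_\E\|^2\ge c\min\{1,\ r/(n\delta^2)\},
\]
where $c>0$ is an absolute constant.
\end{proposition}

If also $p\le r$, integrating the tail bound in Proposition~\ref{prop:sample} with $\kappa=c\delta^2$ gives a matching upper bound. So $\min\{1,r/(n\delta^2)\}$ is the minimax rate in this range, and the convex program attains it.

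Finally, one might hope to minimize $L_u$ efficiently for all inputs. This is not possible unless $\mathrm P=\mathrm{NP}$. Lai, Lim and Ye (2025) proved the corresponding fact for general quadratic functions on a Grassmannian.

\begin{proposition}\label{prop:np}
Given rational matrices $\Mh>0$ and $\Uh\ge0$, a dimension $u$, and an integer $b$ written in unary, it is NP-hard to compute $\min L_u$ to within $2^{-b}$.
\end{proposition}

Some limitations remain. We have not optimized the constants, and we do not claim that the rate is optimal outside the range just described. The method needs $\Mh>0$, so it does not cover the sparse problems with $r>n$ treated by Zhang et al.\ (2022). We report no numerical experiments, and a general-purpose convex solver should be expected to cost more than a local algorithm.

\newpage
\appendix
\begin{center}\LARGE\bf Appendix\end{center}

\section{Proof of Proposition \ref{prop:relax}}

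Let $Z=G_0S_0^{-1/2}$ and $K=Z^TWZ$. The definition of the geometric mean gives $Z^TAZ=K^{-1}$. Hence $W^{1/2}ZK^{-1/2}$ and $A^{1/2}ZK^{1/2}$ are semi-orthogonal, and
\[
W^{1/2}\Pi_0(G)A^{1/2}=(W^{1/2}ZK^{-1/2})(A^{1/2}ZK^{1/2})^T
\]
has nuclear norm $r-d$. In the same way the second term of (\ref{Phi}) equals $d$. By (\ref{twoforms}),
\begin{align}
-\log|\Pi_0(G)+\Pi_1(G)|&=\log|S_0|+\log|S_1|+\kappa d\notag\\
&=L_d(G)+\kappa d+\tfrac12\log|AW|,\label{logH}
\end{align}
and the result follows.

\section{Proof of Proposition \ref{prop:cert}}

We claim that if $2H'\le e^{-t}W+e^tA$ for all $t$, then $\tr(H'\Pi')\le\|W^{1/2}\Pi'A^{1/2}\|_*$ for every $\Pi'\ge0$. The argument is modeled on the convex roof formula for quantum Fisher information (T\'oth and Petz, 2013; Yu, 2013).

Write $\Pi'=BB^T$, where $B$ has linearly independent columns $b_j$. Let $\Lambda>0$ solve $\Lambda B^TAB\Lambda=B^TWB$. After rotating $B$ we may assume that $\Lambda=\mathrm{diag}(\lambda_j)$. The matrices $W^{1/2}B$ and $A^{1/2}B\Lambda$ have the same Gram matrix, so they differ by an orthogonal factor on the left. Since $b_j^TWb_j=\lambda_j^2b_j^TAb_j$,
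\[
\|W^{1/2}\Pi'A^{1/2}\|_*=\tr(\Lambda B^TAB)=\tfrac12\sum_jb_j^T(\lambda_j^{-1}W+\lambda_jA)b_j\ge\tr(H'\Pi').
\]

Apply the claim to (\ref{cert1}), and apply it to (\ref{cert2}) with $(A^{-1},W^{-1})$ in place of $(W,A)$. Since $\log|H|$ equals (\ref{logH}), we obtain (\ref{growth}). Both terms on the right of (\ref{growth}) are nonnegative. They vanish together only if $\Pi=H^{-1}$ and $P_G\Pi_0=Q_G\Pi_1=0$, that is, only at $(\Pi_0(G),\Pi_1(G))$. Proposition~\ref{prop:relax} gives the remaining assertions.

\section{Proof of Proposition \ref{prop:main}}

Put $\eta=C_1\epsilon$. In this proof $C$ denotes absolute constants that do not depend on $C_1$, $C_0$ or $c_0$. We take $C_1$ large, then $C_0\ge2C_1^2$ large and $c_0$ small. Then $\eta^2\le\kappa/2$, and the ratios $\epsilon/\eta$, $\eta/\delta$ and $\kappa/\delta^2$ are as small as we need.

We will attach a number $\rho$ to each stationary point of $L_u$. Steps 1--6 show that a stationary point with $\rho\le1$ in fact has $\rho\le1/24$ and satisfies (b) and (c). Step 7 produces such a point by deformation.

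\subsection*{Two lemmas}

Let
\[
E_+=\begin{pmatrix}A^{-1/2}\\(W-A^{-1})^{1/2}\end{pmatrix},\qquad
E_-=\begin{pmatrix}A^{1/2}\\0\end{pmatrix},\qquad E_t=e^{-t/2}E_+-e^{t/2}E_- .
\]
Then $E_+^TE_+=W$, $E_-^TE_-=A$, $E_+^TE_-=I$ and $E_t^TE_t=R(t)$. Write $\|x\|_t=\|E_tx\|$, so that $\|y\|_t\ge\delta\|y\|$ for $y\in\Sp$. From $e^{-t}W+e^tA=R(t)+2I$ we get
\begin{gather}
\max(e^{-t/2}\|x\|_W,\ e^{t/2}\|x\|_A)\le\|x\|_t+2\|x\|,\label{size}\\
\|x\|_s\le\|x\|_t+C|s-t|(\|x\|_t+\|x\|)\quad\text{for }|s-t|\le1.\label{shift}
\end{gather}
For $K>0$ put $\sigma_t(K)=e^{-t/2}K^{1/2}-e^{t/2}K^{-1/2}$. Note that $\sigma_t(K)^2\ge(\log K-tI)^2$.

\begin{lemma}\label{lem:block}
Let $x=y+z$ with $y\in\Sp$ and $z=\Gamma_0\psi$, and write $\sigma=\sigma_t(K_0)$. Then
\begin{enumerate}
\item[(i)] $|y^TWz|\le\epsilon\|y\|_W\|z\|_W$ and $|y^TAz|\le\epsilon\|y\|_A\|z\|_A$;
\item[(ii)] $\|z\|_t\le2\|\sigma\psi\|+\epsilon\|z\|$;
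\item[(iii)] $\|y\|_t+\|\sigma\psi\|\le C(\|x\|_t+\epsilon\|x\|)$;
\item[(iv)] $|y^TR(t)z|\le C\epsilon\{\|y\|_t\|z\|+(\|y\|_t+\|y\|)\|\sigma\psi\|\}$.
\end{enumerate}
\end{lemma}

\noindent\emph{Proof.} Put $V_0=E_-\Gamma_0K_0^{1/2}$ and $N_0=E_+\Gamma_0K_0^{-1/2}-V_0$. Direct multiplication gives
\[
V_0^TV_0=I,\quad V_0^TN_0=0,\quad \|N_0\|\le\epsilon,\quad V_0^TE_+y=0,\quad V_0^TE_-y=-N_0^TE_-y .
\]
Since $E_+z=(V_0+N_0)K_0^{1/2}\psi$ and $E_-z=V_0K_0^{-1/2}\psi$, (i) follows. Next,
\[
E_tz=V_0\sigma\psi+e^{-t/2}N_0K_0^{1/2}\psi .
\]
The last term has norm at most $\epsilon(\|\sigma\psi\|+\|\psi\|)$, because $a\le|a-a^{-1}|+1$ for $a>0$. Also $\|V_0^TE_ty\|\le\epsilon(\|y\|_t+2\|y\|)$ by (\ref{size}). These two bounds give (ii) and (iv). They also give $\|\sigma\psi\|\le\|x\|_t+\epsilon(\|y\|_t+2\|y\|)$. Combining this with $\|y\|_t\le\|x\|_t+\|z\|_t$ and (ii) proves (iii). \hfill$\square$

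\medskip
The second lemma sums over spectral windows, as in the theories of smooth operators (Kato, 1966) and of observability (Miller, 2005). For an interval $J$, let $\chi_J$ be the corresponding spectral projection of $\log K$.

\begin{lemma}\label{lem:window}
Let $0<h\le1$ and suppose that $\|B\chi_J\|^2\le\nu$ for all intervals $J$ of length $h$. Then, for every unimodal function $w\ge0$,
\[
\|B\,w(\log K)^{1/2}\|^2\le\nu\Bigl(h^{-1}\!\int w+3\sup w\Bigr).
\]
If $B^TB\le\rho\{\sigma_t(K)^2+h^2I\}$ for all $t$, then the hypothesis holds with $\nu=2\rho h^2$. In that case $B^TB\le C\rho(h/h')\{\sigma_t(K)^2+h'^2I\}$ for all $t$ and all $h'\ge h$.
\end{lemma}

\noindent\emph{Proof.} Partition $\R$ into intervals $J$ of length $h$. Then
\[
Bw(\log K)B^T\le\sum_J(\sup_Jw)B\chi_JB^T,\qquad \sum_J\sup_Jw\le h^{-1}\!\int w+3\sup w .
\]
For the second assertion let $t$ be the midpoint of $J$. For the third use $w(s)=\{(s-t)^2+h'^2\}^{-1}$. \hfill$\square$

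\subsection*{Coordinates at a stationary point}

Let $G$ be a stationary point of $L_u$. Write $W_{10}=G^TWG_0$ and $W_{00}=G_0^TWG_0$, and similarly for $A$. Differentiating (\ref{twoforms}) shows that
\[
T:=W_{10}W_{00}^{-1}=-A_{10}A_{00}^{-1}.
\]
Let $W_*=(G^TW^{-1}G)^{-1}$ and $A_*=(G^TA^{-1}G)^{-1}$ be the Schur complements of $W_{00}$ and $A_{00}$, so that $S_1^{-1}=W_*\#A_*$. Since $W_{00}\ge A_{00}^{-1}$, we have $S_0\ge I$. Define
\begin{gather*}
Z=G_0S_0^{-1/2},\qquad K=Z^TWZ=(Z^TAZ)^{-1},\\
D=I-S_0^{-1}\ge0,\qquad D_+=G_0(S_0-I)G_0^T\ge0 .
\end{gather*}
Write any vector as $x=Gf+Za$, and put $b=S_0^{1/2}T^Tf$. Then
\begin{equation}\label{coord}
Z^TWx=K(a+b),\qquad Z^TAx=K^{-1}(a-b),\qquad Z^Tx=(I-D)a,
\end{equation}
and $x^TD_+x=a^TDa$. In particular,
\begin{equation}\label{station}
WZK^{-1}+AZK=2(I+D_+)Z .
\end{equation}
Completing squares gives
\begin{equation}\label{squares}
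\|x\|_W^2=\|a+b\|_K^2+\|f\|_{W_*}^2,\qquad \|x\|_A^2=\|a-b\|_{K^{-1}}^2+\|f\|_{A_*}^2 .
\end{equation}
With $\sigma_t=\sigma_t(K)$ and $\bar\sigma_t=e^{-t/2}K^{1/2}+e^{t/2}K^{-1/2}$, it follows that
\begin{equation}\label{pyth}
\|x\|_t^2=\|\sigma_ta+\bar\sigma_tb\|^2+2a^TDa+q_t(f),
\end{equation}
where
\[
q_t(f)=e^{-t}\|f\|_{W_*}^2+e^t\|f\|_{A_*}^2-2\|f\|^2-2\|b\|^2 .
\]
Finally, define
\[
\rho=\sup_t\|D^{1/2}(\sigma_t^2+\eta^2I)^{-1/2}\|^2 .
\]
This is the least number with $D\le\rho(\sigma_t^2+\eta^2I)$ for all $t$. It is a continuous function of $A$, $W$ and $\spn(G)$. \emph{In Steps 1--6 we assume that $\rho\le1$.}

\paragraph{Step 1: $\|D\|\le C\eta$.}
The matrices $V_+=E_+ZK^{-1/2}$ and $V_-=E_-ZK^{1/2}$ are semi-orthogonal, and $N=V_+-V_-$ satisfies
\begin{equation}\label{lyap}
K^{1/2}N^TNK^{1/2}=KD+DK .
\end{equation}
For $J$ of length $\eta$ we have $\|D^{1/2}\chi_J\|^2\le2\eta^2$, and hence $\|N\chi_J\|^2\le4e^{\eta/2}\eta^2$ by (\ref{lyap}). So Lemma~\ref{lem:window} applies to both $D^{1/2}$ and $N$, with $h=\eta$ and $\nu=C\eta^2$. In particular, $B_s=(sK)^{1/4}e^{-sK/2}$ satisfies $\|NB_s\|^2\le C\eta$ for all $s>0$. Solving the Lyapunov equation (\ref{lyap}) gives
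\[
a^TDa=\int_0^\infty\|NB_s^2a\|^2\,\frac{ds}s\le C\eta\int_0^\infty\|B_sa\|^2\,\frac{ds}s=C\eta\sqrt\pi\,\|a\|^2 .
\]

\paragraph{Step 2: a bound for arbitrary vectors.}
We show that for $\delta\le\phi\le1$ and all $x$ and $t$,
\begin{equation}\label{transfer}
x^TD_+x+\|b\|^2\le C(\eta/\phi)(\|x\|_t^2+\phi^2\|x\|^2).
\end{equation}
Let $\mu=e^{t+i\phi}$ and $v=e^{-t/2}(E_+-\mu E_-)x$, so that $\|v\|^2\le\|x\|_t^2+\phi^2\|x\|^2$. Put
\[
\Theta=e^{t/2}K^{1/2}(K-\mu I)^{-1},\qquad\Psi=(K+\mu I)(K-\mu I)^{-1}.
\]
Then $\Theta^*\Theta\le(\sigma_t^2+\phi^2I/2)^{-1}$ and $\Psi^*\Psi\le I+4\Theta^*\Theta$. By Step 1 and Lemma~\ref{lem:window}, the matrices $N\Theta$, $D^{1/2}\Theta$, $D^{1/2}\Psi$ and $D^{1/2}$ all have norm at most $\vartheta=C(\eta/\phi)^{1/2}\le1/2$. The same holds with $\Theta^*$ and $\Psi^*$ in place of $\Theta$ and $\Psi$, since these are functions of $K$. By (\ref{coord}),
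\begin{align*}
e^{t/2}K^{1/2}V_+^Tv&=K(a+b)-\mu(I-D)a,\\
e^{t/2}K^{1/2}V_-^Tv&=K(I-D)a-\mu(a-b).
\end{align*}
Subtracting and adding these equations yields
\[
b=\Theta N^Tv-\Psi Da,\qquad 2a=Da-\Psi b+\Theta(V_++V_-)^Tv .
\]
Hence $\|b\|\le\vartheta(\|v\|+\|a\|_D)$ and $2\|a\|_D\le\vartheta^2\|a\|_D+\vartheta\|b\|+2\vartheta\|v\|$. Therefore $\|a\|_D$ and $\|b\|$ are both at most $2\vartheta\|v\|$, which proves (\ref{transfer}).

\paragraph{Step 3: the error bound.}
Let $g=\min(1,\gamma)\ge\delta$ and $h=c_1g$. Here $c_1$ is a small absolute constant, chosen before $c_0$, so we may assume that $\eta/h$ is small. Partition $\R$ into intervals $J$ of length $h$, with midpoints $t_J$, and keep only those that contain an eigenvalue of $\log K$. We first show that for these intervals
\begin{equation}\label{local}
\|y\|_{t_J}\ge\gamma\|y\|/2\quad\text{for all }y\in\Sp .
\end{equation}
Let $a$ be a unit eigenvector of $\log K$ with eigenvalue $s\in J$. Then $\|Za\|_s^2=2a^TDa\le2\eta^2$ and $\|Za\|^2\ge1-C\eta$. Lemma~\ref{lem:block}(iii) gives $\|P_\Sp Za\|\le C\eta/\delta$. It follows that $\psi=\Gamma_0^TZa$ has $\|\psi\|\ge1/2$, while $\|\sigma_s(K_0)\psi\|\le C\eta$. So $\log K_0$ has an eigenvalue within $C\eta$ of $s$, and thus within $h$ of $t_J$. Now (\ref{local}) follows from (\ref{shift}) and the definition of $\gamma$.

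Let $m$ be the maximum of $\|P_\Sp Za\|_{t_J}$ over the intervals kept and over unit vectors $a=\chi_Ja$. Fix a maximizing pair $(J,a)$, put $t=t_J$, and write $Za=y+z$ with $y\in\Sp$ and $z\perp\Sp$. For any $a'=\chi_Ja'$ with $\|a'\|\le1$, write $Za'=y'+z'$ in the same way, with $z'=\Gamma_0\psi'$. Then
\begin{equation}\label{inwindow}
\|y'\|_t\le m,\quad\|y'\|\le2m/g,\quad\|a'\|_D^2\le C\eta h,\quad\|z'\|_t+\|\sigma_t(K_0)\psi'\|\le Cg .
\end{equation}
The second bound is (\ref{local}), and the third comes from Lemma~\ref{lem:window}. The fourth comes from Lemma~\ref{lem:block}(ii) and (iii), since $\|Za'\|_t\le Cg$ by (\ref{pyth}).

With $\Lambda=\log K-tI$ and $R'=e^{-t}W-e^tA$, equation (\ref{station}) can be written as
\[
R(t)Z=R'Z\tanh\Lambda+2Z(\sech\Lambda-I)+2D_+Z\sech\Lambda .
\]
We substitute this into $m^2=y^TR(t)Za-y^TR(t)z$ and bound the four resulting terms, using (\ref{inwindow}).
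\begin{itemize}
\item Lemma~\ref{lem:block}(iv) gives $|y^TR(t)z|\le C\epsilon m$.
\item We have $y^TR'y'=(E_ty)^T(e^{-t/2}E_+y')+(e^{t/2}E_-y)^T(E_ty')$, so $|y^TR'y'|\le Cm^2/g$ by (\ref{size}). Lemma~\ref{lem:block}(i) and (\ref{size}) give $|y^TR'z'|\le C\epsilon m/g$. Since $\|(\tanh\Lambda)a\|\le h$, the term with $R'$ is at most $Cc_1(m^2+\epsilon m)$.
\item Since $\|(\sech\Lambda-I)a\|\le h^2$, we have $|y^TZ(\sech\Lambda-I)a|\le4c_1^2m^2$.
\item By (\ref{transfer}) with $\phi=g$, we have $\|y\|_{D_+}\le C(\eta/g)^{1/2}m$. So the term with $D_+$ is at most $C(\eta/g)^{1/2}m(\eta h)^{1/2}\le C\eta m$.
\end{itemize}
Thus $m^2\le C\eta m+Cc_1m^2$, with $C$ independent of $c_1$. We now fix $c_1$ small enough to conclude that $m\le C\eta$.

Let $R_J=\Gamma^TR(t_J)\Gamma$. The definition of $m$ gives $\Gamma^TZ\chi_JZ^T\Gamma\le m^2R_J^{-1}$. Put $K_1=\Gamma^TA^{-1}\Gamma$. Since $\Gamma^TW\Gamma\ge K_1$ and $\Gamma^TA\Gamma\ge K_1^{-1}$, we have $R_J\ge\sigma_{t_J}(K_1)^2$. Together with (\ref{local}), this gives $2R_J\ge\sigma_{t_J}(K_1)^2+\gamma^2I/4$. Summing over $J$ and comparing with an integral,
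\[
\|\Gamma^TZ\|^2\le2m^2\sup_s\sum_J\frac1{4\sinh^2\{(s-t_J)/2\}+\gamma^2/4}\le C\eta^2\,\frac{\log(2+\gamma)}{\gamma^2}.
\]
Since $\spn(G)$ and $\Sp$ have the same dimension,
\begin{equation}\label{close}
\|P_G-P_\Sp\|=\|\Gamma^TG_0\|\le2\|\Gamma^TZ\|\le C\eta\sqrt{\log(2+\gamma)}\big/\gamma .
\end{equation}
This is (c). In particular $\|P_G-P_\Sp\|\le C\eta/\delta\le1/2$.

\paragraph{Step 4: positivity of $q_t$.}
We show that for all $f$ and $t$,
\begin{equation}\label{qpos}
\delta^2\|f\|^2\le Cq_t(f),\qquad\|b\|^2\le C(\eta/\delta)q_t(f).
\end{equation}
Take $x=Gf+Za$ with $a=-\sigma_t\bar\sigma_t^{-1}b$. Then $\|a\|\le\|b\|$ and $\sigma_ta+\bar\sigma_tb=4\bar\sigma_t^{-1}b$, so (\ref{pyth}) gives
\[
\|x\|_t^2\le q_t(f)+6\|b\|^2 .
\]
By Step 3, $\|f\|\le2\|P_\Sp Gf\|$, and hence $\|x\|\le2\|P_\Sp x\|+3\|b\|$. Lemma~\ref{lem:block}(iii) and (\ref{transfer}) with $\phi=\delta$ now give
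\[
\delta\|x\|\le C(\|x\|_t+\epsilon\|x\|)+C(\eta/\delta)^{1/2}(\|x\|_t+\delta\|x\|).
\]
Therefore $\delta\|f\|\le\delta\|x\|\le C\|x\|_t$. Using (\ref{transfer}) again, $\|b\|^2\le C(\eta/\delta)\|x\|_t^2$. It follows that $\|x\|_t^2\le2q_t(f)$, which proves (\ref{qpos}).

\paragraph{Step 5: $\rho\le1/24$.}
Since $q_t\ge0$, (\ref{pyth}) gives $2D_+\le R(t)$ for all $t$. By Lemma~\ref{lem:block}(ii), then, $\Gamma_0^TD_+\Gamma_0\le4\{\sigma_t(K_0)^2+\epsilon^2I\}$ for all $t$. Lemma~\ref{lem:window}, applied with $K_0$, improves this to
\[
\Gamma_0^TD_+\Gamma_0\le C(\epsilon/\eta)\{\sigma_t(K_0)^2+\eta^2I\}.
\]
For $y\in\Sp$, (\ref{transfer}) gives $y^TD_+y\le C(\eta/\delta)\|y\|_t^2$. By Lemma~\ref{lem:block}(iii), every $x$ therefore satisfies
\[
x^TD_+x\le C(\epsilon/\eta+\eta/\delta)(\|x\|_t^2+\eta^2\|x\|^2).
\]
Take $x=Za$, for which $\|x\|_t^2=\|\sigma_ta\|^2+2a^TDa$ and $\|x\|\le\|a\|$. We obtain $\rho\le C(\epsilon/\eta+\eta/\delta)\le1/24$.

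\paragraph{Step 6: the certificate.}
Let $\zeta=\kappa/8$. For $x=Gf+G_0f_0$, block inversion gives
\begin{equation}\label{dual}
\begin{aligned}
x^TA^{-1}x&=\|f+Tf_0\|_{A_*^{-1}}^2+\|f_0\|_{A_{00}^{-1}}^2,\\
x^TW^{-1}x&=\|f-Tf_0\|_{W_*^{-1}}^2+\|f_0\|_{W_{00}^{-1}}^2 .
\end{aligned}
\end{equation}
Use these identities with $f=0$, together with $W\ge A^{-1}$, $A\ge W^{-1}$ and (\ref{ando}). For all $f_0$ and $f_0'$ we find
\[
\|f_0\|_{W_{00}}^2+\|f_0'\|_{A_{00}}^2\ge2f_0^T(S_0^{-1}+T^TS_1T)f_0' .
\]
The maximal property of the geometric mean then gives
\begin{equation}\label{TST}
T^TS_1T\le S_0-S_0^{-1}.
\end{equation}

\emph{Proof of (\ref{cert2}).} By (\ref{dual}) and (\ref{ando}),
\[
x^T(e^{-t}A^{-1}+e^tW^{-1})x\ge2f^TS_1f+f_0^T(e^{-t}A_{00}^{-1}+e^tW_{00}^{-1}-2T^TS_1T)f_0 .
\]
In view of (\ref{TST}), it suffices that
\[
e^{-t}A_{00}^{-1}+e^tW_{00}^{-1}\ge2e^{-\kappa}(S_0+\zeta I)+2(S_0-S_0^{-1}).
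\]
Multiply on both sides by $S_0^{1/2}$. The left side becomes $\sigma_t^2+2I$. Since $\|D\|\le1/2$, we have $S_0\le2I$ and $S_0^2-I\le6D$. By Step 5, the right side therefore becomes at most
\[
(2e^{-\kappa}+4\zeta)I+24D\le\sigma_t^2+(2e^{-\kappa}+4\zeta+\eta^2)I\le\sigma_t^2+(2e^{-\kappa}+\kappa)I\le\sigma_t^2+2I .
\]

\emph{Proof of (\ref{cert1}).} By (\ref{pyth}), it suffices to show that
\begin{equation}\label{goal}
2f^T(e^\kappa S_1-I+\zeta I)f\le q_t(f).
\end{equation}
We use three facts about $S_1^{-1}=W_*\#A_*$.
\begin{itemize}
\item By (\ref{ando}) and (\ref{qpos}), $2f^T(S_1^{-1}-I)f\le q_t(f)+2\|b\|^2\le2q_t(f)$.
\item By (\ref{TST}) and Step 1, $\|S_1^{1/2}T\|^2\le C\eta$, so $TT^T\le C\eta S_1^{-1}$.
\item $S_1^{-1}\ge I-TT^T$. To see this, take $x=Gf-G_0T^Tf$ and $x'=Gf'+G_0T^Tf'$. By (\ref{squares}), the inequality $\|E_+x-E_-x'\|^2\ge0$ reads $\|f\|_{W_*}^2+\|f'\|_{A_*}^2\ge2f^T(I-TT^T)f'$, and the maximal property applies.
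\end{itemize}
Now put $f'=S_1f$. Since $\|T^Tf\|\le\|b\|$, the third and second facts give
\begin{align*}
f^TS_1f&=2f^Tf'-f'^TS_1^{-1}f'\le\|f\|^2+\|T^Tf'\|^2\\
&\le\|f\|^2+2\|b\|^2+C\eta\|f'-f\|_{S_1^{-1}}^2 .
\end{align*}
The last squared norm equals $f^T(S_1-I)f+f^T(S_1^{-1}-I)f$. By the first fact and (\ref{qpos}), we obtain $f^T(S_1-I)f\le C(\eta/\delta)q_t(f)$. Using (\ref{qpos}) once more, the left side of (\ref{goal}) is at most $C(\eta/\delta+\kappa/\delta^2)q_t(f)\le q_t(f)$.

\paragraph{Step 7: existence.}
For $0\le\xi\le1$, form $A_\xi$ and $W_\xi$ by multiplying the off-diagonal blocks of $A$ and $W$, relative to $(\Gamma,\Gamma_0)$, by $\xi$. The pair $(A_\xi,W_\xi)$ is a convex combination of $(A,W)$ and its conjugate by the reflection $P_\Sp-Q_\Sp$. The condition $W\ge A^{-1}>0$ is convex, so it holds for all $\xi$. The numbers $\epsilon(\Sp)$, $\delta(\Sp)$ and $\gamma(\Sp)$ depend only on the diagonal blocks, so they do not change. Hence Steps 1--6 apply for every $\xi$.

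Let $\mathcal T$ be the set of $\xi$ for which $L_u$ has a stationary point with $\rho\le1$. At $\xi=0$ the point $\Gamma$ is stationary. There $S_0\le(1+\epsilon^2)^{1/2}I$ by monotonicity of the geometric mean, so $D\le\epsilon^2I$ and $0\in\mathcal T$. The set $\mathcal T$ is closed, by continuity and compactness of the Grassmannian.

It is also open in $[0,1]$. If $\xi_0\in\mathcal T$, the corresponding stationary point has $\rho\le1/24$ by Step 5. By Step 6 and Proposition~\ref{prop:cert}, it is the unique global minimizer of $L_u$. So any global minimizers at $\xi$ converge to it as $\xi\to\xi_0$. They are stationary, and they have $\rho<1$ for $\xi$ near $\xi_0$.

Therefore $1\in\mathcal T$. Parts (a) and (b) follow from Step 6 and Proposition~\ref{prop:cert}, and (c) is (\ref{close}).

\section{Proof of Proposition \ref{prop:sample}}

Take $\Sp=\E$. The hypotheses allow us to assume that $\Delta/\min(1,\delta_0)$ is small. From $(1-\Delta)M\le\Mh\le(1+\Delta)M$ we get
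\begin{equation}\label{K0}
(1-\Delta)\Omega_0\le K_0\le(1+\Delta)\Omega_0 .
\end{equation}
Since $\Gamma^TM\Gamma_0=0$ and $\Gamma_0^TF=0$,
\begin{align*}
\Gamma_0^TW\Gamma_0-K_0&=\Gamma_0^T\Uh\Gamma_0+\Gamma_0^T\Mh\Gamma(\Gamma^T\Mh\Gamma)^{-1}\Gamma^T\Mh\Gamma_0\\
&\le\{\Delta^2+\Delta^2/(1-\Delta)\}\Omega_0 .
\end{align*}
Hence $\epsilon(\E)\le3\Delta$. Next,
\[
e^t\|x\|_t^2=\|\Mh^{-1/2}(\Mh-e^tI)x\|^2+\|\Fh^Tx\|^2 .
\]
Let $\|x\|_{t,0}$ be the population version of $\|x\|_t$. The triangle inequality and the population version of (\ref{size}) give
\[
\|x\|_t\ge(1+\Delta)^{-1/2}\bigl(\|x\|_{t,0}-\sqrt2\,\Delta e^{-t/2}\|x\|_M\bigr)\ge(1-C\Delta)\|x\|_{t,0}-C\Delta\|x\|.
\]
So $\delta(\E)\ge\delta_0/2$. By (\ref{K0}), every eigenvalue of $\log K_0$ is within $C\Delta$ of an eigenvalue of $\log\Omega_0$. With (\ref{shift}) this gives $\gamma(\E)\ge\gamma_0/2$. Proposition~\ref{prop:main} now yields the first assertion.

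Under (\ref{mlm}), $\sqrt n\,M^{-1/2}(\Fh-F)$ is an $r\times p$ standard normal matrix, and $nM^{-1/2}\Mh M^{-1/2}$ is the Gram matrix of an $(n-p-1)\times r$ standard normal matrix. For a $k\times l$ standard normal matrix, the largest singular value is at most $\sqrt k+\sqrt l+\sqrt{2s}$, and when $k\ge l$ the smallest is at least $\sqrt k-\sqrt l-\sqrt{2s}$. Each of these bounds holds with probability at least $1-e^{-s}$ (Davidson and Szarek, 2001, Theorem II.13). The second assertion follows.

\section{Proof of Proposition \ref{prop:rootn}}

The quantity $\epsilon(\E)^2$ is a locally Lipschitz function of $(\Mh,\Uh)$ that vanishes at $(M,U)$, so it is $O_p(n^{-1/2})$. By continuity, $\delta(\E)\to\delta_0>0$ in probability. Hence Proposition~\ref{prop:main} applies, with $\epsilon^2=\kappa/C_0$, with probability tending to one. The rate is then that of the global minimizer, quoted in Section~\ref{sec:review}. In the factored case $\Delta=O_p(n^{-1/2})$, and all the conclusions follow from Proposition~\ref{prop:sample} with $\epsilon=\Delta+n^{-1}$.

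\section{Proof of Proposition \ref{prop:threshold}}

Choose a unit vector $v\in\E$ and $\lambda>0$ with
\[
\|M^{-1/2}(M-\lambda I)v\|^2+\|F^Tv\|^2=\lambda\delta_0^2 .
\]
Since $\|v\|_M\|v\|_{M^{-1}}\ge1$ and $\delta_0<1$, this forces $\|v\|_M\ge\sqrt\lambda/2$. There is therefore a symmetric $B$ with $\|B\|\le2\delta_0$ and $BM^{1/2}v=-M^{-1/2}(M-\lambda I)v$. We may take $B$ to be a multiple of a reflection on $\E$ and zero on $\E^\perp$. Put
\[
M'=M^{1/2}(I+B)M^{1/2},\qquad F'=F-Mvv^TF/\|v\|_M^2 .
\]
This pair has $\Delta\le2\delta_0$, and $M'v=\lambda v$ and $v^TF'=0$.

Let $w\in\E^\perp$ be an eigenvector of $M$, and let $\E'=(\E\cap v^\perp)+\spn(w)$. Then $\E'$ has dimension $u$, reduces $M'$ and contains $\spn(F')$. An arbitrarily small change of $M'$ and $F'$ within $\E'$ makes the eigenvalues on $\E'$ distinct and leaves no eigenvector there orthogonal to the first column of $F'$. The envelope of the resulting pair is exactly $\E'$. Since $v\in\E$ and $v\perp\E'$, we have $\|P_{\E'}-P_\E\|=1$.

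\section{Proof of Proposition \ref{prop:minimax}}

Let $k=r-u\ge r/2$ and $\theta^2=\min\{1/2,\ k/(16n\delta^2)\}$. For $z\in\{-1,1\}^k$ put
\[
w_z=(1-\theta^2)^{1/2}e_1+\theta k^{-1/2}\sum_{j=1}^kz_je_{j+1},\qquad F_z=2\delta\,(w_z,e_{k+2},\dots,e_r,0,\dots,0).
\]
Take $\Sigma=I$, $\beta=F_zS_X^{-1/2}$ and $\alpha=-\beta\bar X$. The envelope is $\spn(F_z)$, of dimension $u$, and $\delta_0^2=2\{(1+4\delta^2)^{1/2}-1\}\ge\delta^2$.

Changing one sign of $z$ gives a Kullback--Leibler divergence of $8n\delta^2\theta^2/k\le1/2$, and hence a total variation distance of at most $1/2$. By Assouad's lemma (Tsybakov, 2009, Theorem 2.12), for any estimator of $z$ there is a $z$ at which the expected number of wrong signs is at least $k/4$. Estimate $z_j$ by the sign of $e_{j+1}^T\widehat Pe_1$. Since $P_\E e_1=(1-\theta^2)^{1/2}w_z$, each wrong sign contributes at least $\theta^2/(2k)$ to $\|(\widehat P-P_\E)e_1\|^2$. So the risk at that $z$ is at least $\theta^2/8$.

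\section{Proof of Proposition \ref{prop:np}}

We reduce from the independent set problem. Take a graph with $l$ vertices and $m$ edges, and an integer $k_0$ with $0<k_0<l$. Let $r=l+m$, $k=k_0+m$ and $u=r-k$. For each vertex $i$, let $x_i\in\R^r$ be $e_i$ plus the sum of $e_{l+j}$ over the edges $j$ that meet $i$. By the Gram--Schmidt process without normalization, add $m$ nonzero rational vectors that are orthogonal to these and to each other. The resulting matrix $X=(x_1,\dots,x_r)$ is nonsingular. It has $k$ pairwise orthogonal columns if and only if the graph has an independent set of size $k_0$.

Let $\Lambda=\mathrm{diag}(\lambda_j)$ hold the first $r$ primes, and let $B_{ij}=2x_i^Tx_j/(\lambda_i+\lambda_j)$. Then $B\Lambda+\Lambda B=2X^TX$, so $B>0$. Put
\[
A=X^{-T}BX^{-1},\qquad W'=X^{-T}\Lambda B\Lambda X^{-1},\qquad W=\tr\{(AW')^{-1}\}\,W' .
\]
Then $\Mh=A^{-1}$ and $\Uh=W-A^{-1}\ge0$ are rational and can be computed in polynomial time. By (\ref{twoforms}), $L_u$ differs by a known constant from $\log\varphi$, where $\varphi=|G_0^TAG_0||G_0^TW'G_0|$.

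Write $G_0=XY$, and let $y$ be the vector of $k\times k$ minors of $Y$. Let $\mathsf B$, $\mathsf L$ and $\mathsf X$ be the $k$th compound matrices of $B$, $\Lambda$ and $X^TX$. The Cauchy--Binet formula and the Cauchy--Schwarz inequality give
\[
\varphi=(y^T\mathsf By)(y^T\mathsf L\mathsf B\mathsf Ly)\ge(y^T\mathsf B\mathsf Ly)^2=|Y^TB\Lambda Y|^2\ge1 .
\]
The last inequality holds because $Y^TB\Lambda Y$ is the identity plus a skew-symmetric matrix. The matrix $\mathsf L$ is diagonal with distinct integer entries. So the first inequality is an equality exactly when $y$ is a multiple of a coordinate vector, that is, when $\spn(G_0)$ is spanned by $k$ columns of $X$. The second is then an equality exactly when $B_{ij}(\lambda_j-\lambda_i)=0$ for all pairs of these columns, that is, when they are pairwise orthogonal. Hence $\min\varphi=1$ if and only if the independent set exists.

It remains to show that otherwise $\min\varphi$ is detectably larger than $1$. Let $\Xi$ stand for bounds of the form $2^{\mathrm{poly}(r)}$. The three compound matrices and their inverses have norms at most $\Xi$. Suppose that $\varphi\le1+\tau$ with $\tau\le1$. Near equality in the Cauchy--Schwarz inequality gives $\|\mathsf Ly-\ell y\|\le\Xi\sqrt\tau\,\|y\|$ for some scalar $\ell$. Since the diagonal entries of $\mathsf L$ are distinct integers, $y/\|y\|$ lies within $\Xi\sqrt\tau$ of a signed coordinate vector $e$. The scale-free expression
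\[
\varphi(y)=(y^T\mathsf By)(y^T\mathsf L\mathsf B\mathsf Ly)/(y^T\mathsf Xy)^2
\]
is $\Xi$-Lipschitz on the unit sphere, so $1\le\varphi(e)\le1+\Xi\sqrt\tau$. But $\varphi(e)$ is rational with denominator at most $\Xi$. For a suitable $\tau=2^{-\mathrm{poly}(r)}$ this forces $\varphi(e)=1$. Thus polynomially many bits of $\min L_u$ decide the independent set problem.

\end{document}
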